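\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Optimal constants in certain inequalities for the eigenvalues of the prolate differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi_n$ be the Sturm--Liouville eigenvalue of the $n$th prolate spheroidal wave function of band limit $c$. For $n\ge2$ and $\chi_n>c^2$, Osipov proved that $\frac2\pi\sqrt{\chi_n}\,E(c/\sqrt{\chi_n})-n$ lies between $0$ and $3$, where $E$ is the complete elliptic integral of the second kind. Bonami and Karoui replaced $3$ by $1$. We determine the best possible constants, which are $0.4128\ldots$ and approximately $0.5958$. The upper bound extends to all $n\ge0$ and $c>0$, and the optimal lower bound is found for each $n$ separately. We also enclose $\chi_n$ in an explicit interval of length at most $1/2$, with no restriction on $n$ or $c$.
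\end{abstract}

\noindent{\bf Math subject classification:} 33E10, 34L15, 34C10

\section{Introduction}

This paper finds the sharp form of an inequality of Osipov \cite{Osipov} that relates the index of a prolate spheroidal wave function (PSWF) to its eigenvalue.

For a band limit $c>0$, the PSWFs $\psi_0,\psi_1,\dots$ are the eigenfunctions of the truncated Fourier transform on $[-1,1]$. They are also the bounded solutions of
\begin{equation}\label{ode}
\big((1-x^2)\psi_n'\big)'+(\chi_n-c^2x^2)\psi_n=0,
\end{equation}
where $\chi_0<\chi_1<\dots$ depend on $c$. Most explicit estimates of PSWFs involve $\chi_n$, so one needs to locate $\chi_n$ in terms of $n$ and $c$. The relevant quantity is
\begin{equation}\label{W}
W(c,\chi)=\frac2\pi\int_0^{\min\{1,\sqrt\chi/c\}}\sqrt{\frac{\chi-c^2t^2}{1-t^2}}\,dt,
\qquad W_n(c)=W(c,\chi_n(c)).
\end{equation}
Osipov \cite{Osipov} proved that $n<W_n<n+3$ if $n\ge2$ and $\chi_n>c^2$. Bonami and Karoui \cite[Theorem 1]{BK} obtained
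\begin{equation}\label{BK}
n<W_n(c)<n+1\qquad(n\ge2,\ c>0),
\end{equation}
which is, to our knowledge, the best uniform result so far.

Asymptotic analysis gives $W_n\approx n+1/2$, but the error bounds in \cite{BK,Dunster} degenerate near the transition $\chi_n=c^2$. This transition occurs close to $c=\frac\pi2(n+\frac12)$ (see \cite{Boyd}). In its vicinity the asymptotic formulae contain the argument of the Gamma function, as has been known since Slepian \cite{Slepian} (see also \cite{Miles}). We show that the rule $W_n\approx n+1/2$, corrected by this Gamma term, is a two-sided \emph{inequality} for all $n$ and $c$, up to a bounded shift of $\chi_n$. Together with a separate comparison argument, this yields the optimal constants.

Our main tool is the phase shift of the prolate equation on $(1,\infty)$. We let $c\to\infty$ along a curve on which a certain elliptic integral is constant, and prove that the deviation of the phase shift from its WKB value is monotone along this curve. Its limit is given by a Coulomb wave function. Phase functions were used to index PSWFs by Rehan and Bremer \cite{RB}, and were combined with Sturm comparison to enclose Bessel zeros in \cite{FLPS}. The Liouville variable of Section~\ref{sec_lower} is that of \cite{BK}. The formula for the derivative of a root, Appell's identity for squares of solutions, and the Darboux transformation, all used below, are classical.

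Section~\ref{sec_prel} fixes the notation and collects standard facts. Section~\ref{sec_sum} lists the results, Section~\ref{sec_app} proves them, and Section~\ref{sec_num} gives some numerical values.

\section{Mathematical Preliminaries}\label{sec_prel}

\subsection{Prolate Spheroidal Wave Functions}

The following facts can be found in \cite[Section 2.1]{Osipov}. The function $\psi_n$ has the parity of $n$ and exactly $n$ roots in $(-1,1)$. There is a number $\lambda_n\ne0$ such that
\begin{equation}\label{int}
\lambda_n\psi_n(x)=\int_{-1}^1\psi_n(t)e^{icxt}\,dt .
\end{equation}
This formula extends $\psi_n$ to an entire solution of \eqref{ode}, and $\psi_n(1)\neq0$. Also,
\begin{equation}\label{crude}
n(n+1)<\chi_n<n(n+1)+c^2 .
\end{equation}
The numbers $\chi_n(c)-c^2$ are the eigenvalues of $-\frac{d}{dx}(1-x^2)\frac{d}{dx}-c^2(1-x^2)$. By the min-max principle, they are continuous and strictly decreasing in $c$.

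\subsection{Elliptic Integrals}

For $c,\chi>0$ we write $k=\sqrt\chi/c$. The function $W(c,\chi)=c\,W(1,k^2)$ is continuous, and it is increasing and unbounded in $\chi$. It satisfies $0<W\le\sqrt\chi$ and $W(c,c^2)=2c/\pi$, and $W/\sqrt\chi\to1$ as $k\to\infty$. If $k\ge1$, then $W=\frac2\pi\sqrt\chi\,E(1/k)$.

\begin{lem}\label{lem_eps}
Suppose that $n\ge1$ and $\chi\ge n^2$. Then
\[
W(c,\chi+\tfrac23)-W(c,\chi)<\varepsilon_n:=\frac{6+2\log n}{3\pi n}.
\]
\end{lem}
\begin{proof}
Put $L=\max\{\chi,c^2\}$ and $d=|\chi-c^2|$. Then $\partial_\chi W=K(\sqrt{1-d/L})/(\pi\sqrt L)$, where $K$ is the complete elliptic integral of the first kind. Comparison of Taylor coefficients gives $K(\mu)\le\frac\pi2-\frac12\log(1-\mu^2)$, so
\[
\partial_\chi W\le\frac{\pi+\log^+(L/d)}{2\pi\sqrt L}\le\frac{\pi+\log^+(n^2/d)}{2\pi n}.
\]
The second inequality holds because the middle expression decreases in $L$. The integral of the last expression over an interval of length $2/3$ is largest when the interval is centered at $c^2$. It then equals $(\pi+1+\log3n^2)/(3\pi n)<\varepsilon_n$.
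\end{proof}

We define a second elliptic integral, which has the sign of $\chi-c^2$, by
\begin{equation}\label{a}
a(c,\chi)=c\,\alpha(k),\qquad \alpha(k)=\frac1\pi\int_1^k\sqrt{\frac{k^2-u^2}{u^2-1}}\,du .
\end{equation}
The substitution $u=(\cos^2\theta+k^2\sin^2\theta)^{1/2}$ gives
\begin{equation}\label{alpha}
\alpha(k)=\frac1\pi\int_0^{\pi/2}\frac{k^2-u^2}{u}\,d\theta,\qquad
\alpha'(k)=\frac k\pi\int_0^{\pi/2}\frac{d\theta}{u}.
\end{equation}
Thus $\alpha$ is smooth and strictly increasing, $\alpha(k)\sim(k^2-1)/4$ as $k\to1$, and $\alpha(k)/k\to\infty$ as $k\to\infty$. We denote by $\av{\cdot}$ the average with respect to the measure $d\theta/u$ on $(0,\pi/2)$. In such an average, $u$ ranges between $1$ and $k$.

\subsection{The Gamma Function and Coulomb Wave Functions}

For real $a$, we define
\begin{equation}\label{delta}
\delta(a)=\arg\Gamma(\tfrac12+ia)+a-a\log|a|,\qquad \kappa=\frac2\pi\max_{a}\delta(a),
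\end{equation}
with the continuous branch for which $\delta(0)=0$. Numerically, $\kappa\approx0.0958$.

\begin{lem}\label{lem_delta}
The function $\delta$ is odd, positive on $(0,\infty)$, and tends to $0$ at infinity. Also, $\kappa<1/4$.
\end{lem}
\begin{proof}
Binet's formula, in its version for $\Gamma(z+\frac12)$, states that
\[
\log\Gamma(z+\tfrac12)=z\log z-z+\tfrac12\log2\pi-\int_0^\infty g(t)e^{-zt}\,dt
\]
for $\operatorname{Re}z\ge0$, where
\[
g(t)=\frac1{t^2}-\frac1{2t\sinh(t/2)}=2\sum_{j\ge1}\frac{(-1)^{j-1}}{t^2+4\pi^2j^2}.
\]
Hence $\delta(a)=\int_0^\infty g(t)\sin(at)\,dt$. The alternating series for $g$ and $g'$ show that $g$ is positive and strictly decreasing, and that $\int_0^\infty g=\frac12\log2$. All the assertions follow.
\end{proof}

The Coulomb equation
\begin{equation}\label{coul}
(z\varphi')'+(z-2a)\varphi=0,\qquad\varphi(0)=1,
\end{equation}
has the real entire solution $\varphi_a(z)=e^{-iz}\,{}_1F_1(\frac12-ia;1;2iz)$, and $\varphi_0=J_0$. The large-argument expansion of ${}_1F_1$ \cite[\S13.7]{DLMF} gives, with a constant $C_a>0$,
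\begin{equation}\label{coulas}
\sqrt z\,\varphi_a(z)=C_a\sin\Big(z-a\log2z+\frac\pi4+\arg\Gamma(\tfrac12+ia)\Big)+O(1/z),\qquad z\to+\infty.
\end{equation}

\section{Summary}\label{sec_sum}

The first proposition locates the transition. It is proved in Theorem~\ref{thm_thr}.

\begin{prop}\label{p1}
Suppose that $n\ge1$. Then there is a unique $c_n>0$ with $\chi_n(c_n)=c_n^2$, and $\chi_n(c)>c^2$ exactly when $c<c_n$. The numbers
\[
\gamma_n=\frac{2c_n}\pi-n
\]
increase strictly to $1/2$, and $\gamma_n>1/2-\varepsilon_n$.
\end{prop}

The next proposition is the optimal form of Osipov's inequality. It follows from Theorems~\ref{thm_all}, \ref{thm_thr} and \ref{thm_low}.

\begin{prop}\label{p2}
Suppose that $n\ge1$ and $\chi_n>c^2$. Then
\begin{equation}\label{main}
n+\gamma_n<\frac2\pi\sqrt{\chi_n}\,E\Big(\frac c{\sqrt{\chi_n}}\Big)<n+\frac12+\kappa .
\end{equation}
The lower bound is the exact infimum for every $n$, and $\kappa$ cannot be replaced by a smaller constant. In particular, on the set $n\ge2$, $\chi_n>c^2$ considered in \cite{Osipov}, the infimum of $W_n-n$ is $\gamma_2\approx0.4128$ and its supremum is $\frac12+\kappa\approx0.5958$.
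\end{prop}

The following proposition has no hypothesis on $\chi_n$. It is proved in Theorem~\ref{thm_all}. Since $\varepsilon_n\le\varepsilon_2<0.4$ for $n\ge2$, it improves both sides of \eqref{BK}.

\begin{prop}\label{p3}
Suppose that $c>0$. Then $W_n(c)<n+\frac12+\kappa$ for all $n\ge0$, and $W_n(c)>n+\frac12-\kappa-\varepsilon_n$ for all $n\ge1$. Moreover,
\[
\lim_{n\to\infty}\sup_{c>0}\,(W_n(c)-n)=\tfrac12+\kappa,\qquad
\lim_{n\to\infty}\inf_{c>0}\,(W_n(c)-n)=\tfrac12-\kappa .
\]
\end{prop}

The interval for $\chi_n$ given by \eqref{BK} has unbounded length as $n$ or $c$ grows. The last proposition, proved in Theorem~\ref{thm_enc}, gives an interval of bounded length. We put
\begin{equation}\label{Theta}
\Theta(c,\chi)=W(c,\chi)-\frac2\pi\,\delta\big(a(c,\chi)\big).
\end{equation}

\begin{prop}\label{p4}
Suppose that $n\ge0$ and $c>0$, and that $\tilde\chi>0$ is a solution of $\Theta(c,\tilde\chi)=n+\frac12$ (one always exists). Then
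\begin{equation}\label{enc}
\begin{aligned}
\tilde\chi-\tfrac12&<\chi_n<\tilde\chi&&\text{if }\tilde\chi\ge c^2,\\
\tilde\chi-\tfrac23&<\chi_n<\tilde\chi-\tfrac14&&\text{if }\tilde\chi<c^2 .
\end{aligned}
\end{equation}
The constant $\frac12$ in the first line is the best possible.
\end{prop}

\begin{remark}
The other constants in \eqref{enc} are not claimed to be optimal. As $c\to0$, we have $a(c,\tilde\chi)\to\infty$, so $\tilde\chi\to(n+\frac12)^2$ and $\tilde\chi-\chi_n\to\frac14$. Formal WKB calculations suggest that $\frac14<\tilde\chi-\chi_n<\frac12$ always holds. We have not proved this.
\end{remark}

\section{Analytical Apparatus}\label{sec_app}

\subsection{The Phase Shift}

Throughout Sections 4.1--4.3, we write $S=x^2-1$ and consider, for $x\ge1$, the equation
\begin{equation}\label{ext}
(S\psi')'+q\psi=0,\qquad q=c^2x^2-\chi+r(x),\qquad r(x)=r_0+\frac{r_1}{x+1}.
\end{equation}
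Here $c,\chi>0$ and $r_0,r_1$ are real. For $r=0$ and $\chi=\chi_n$, this is \eqref{ode}.

Let $\psi$ be the solution that is analytic at $1$ with $\psi(1)=1$, and let $x_1<x_2<\dots$ be its roots in $(1,\infty)$. The Volterra equation $\psi(x)=1-\int_1^xS(y)^{-1}\int_1^yq\psi\,dt\,dy$ shows that $\psi$ depends smoothly on the parameters. If a dot denotes a derivative with respect to a parameter, then $(S(\dot\psi\psi'-\psi\dot\psi'))'=\dot q\psi^2$. Since $\dot\psi(x_j)=-\dot x_j\psi'(x_j)$, it follows that
\begin{equation}\label{root}
-\dot x_j\,(S\psi'^2)(x_j)=\int_1^{x_j}\dot q\,\psi^2\,dx .
\end{equation}
In particular, the roots move to the left when $q$ increases.

We compare the roots with the WKB phase
\[
s(x)=c\int_{\max\{1,k\}}^x\sqrt{\frac{t^2-k^2}{t^2-1}}\,dt .
\]
In the variable $z=c(x-1)$, the function $\Psi=\sqrt{cS}\,\psi$ satisfies $\Psi_{zz}+(f+e)\Psi=0$, where
\[
f=1-\frac{\chi-c^2}{z(z+2c)}=\Big(\frac{ds}{dz}\Big)^2,\qquad
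e=\frac{r}{z(z+2c)}+\frac{c^2}{z^2(z+2c)^2}.
\]
We choose $M\ge1$ with $|\chi-c^2|\le Mc$ and $|r|\le M$. For $z\ge M$ we have $\frac12\le f\le\frac32$, and we introduce the Pr\"ufer variables
\[
\Psi=\varrho\sin\vartheta,\qquad\Psi_z=\sqrt f\,\varrho\cos\vartheta,
\]
where $\vartheta=j\pi$ at $z_j=c(x_j-1)$.

\begin{lem}\label{lem_D}
The limits
\[
D=\lim_{j\to\infty}\big(s(x_j)-j\pi\big),\qquad\Phi=\lim_{j\to\infty}(cx_j-j\pi)
\]
exist, are continuous in the parameters, and satisfy $\Phi=D+\frac\pi2W(c,\chi)$. Moreover, there is $C$ depending only on $M$ such that, for $z,z_j\ge M$,
\begin{equation}\label{tail}
|s(x_j)-j\pi-D|\le C/z_j,\qquad|\log\varrho(z)-\log\varrho(M)|\le C .
\end{equation}
\end{lem}
\begin{proof}
We have $|f_z|\le M/z^2$ and $|e|\le(M+1)/z^2$. Also,
\[
\vartheta_z=\sqrt f+\frac{e}{\sqrt f}\sin^2\vartheta+\frac{f_z}{4f}\sin2\vartheta,\qquad
\frac{\varrho_z}{\varrho}=-\frac{e}{2\sqrt f}\sin2\vartheta-\frac{f_z}{2f}\cos^2\vartheta .
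\]
Integration gives the existence of $D$ and \eqref{tail}. The convergence is locally uniform in the parameters, so $D$ is continuous.

The function $\sqrt{(t^2-k^2)/(t^2-1)}$ is analytic in the upper half-plane, where it equals $1+O(t^{-2})$. On the real line, it is imaginary when $|t|$ is between $1$ and $k$, and positive elsewhere. By Cauchy's theorem, the integral over the real line of this function minus $1$ vanishes. Taking real parts, we obtain $\frac\pi2W+s(x)=cx+o(1)$ as $x\to\infty$. This proves the statements on $\Phi$.
\end{proof}

The phase shift $\Phi$ depends only on $q$. For $q=c^2x^2-\chi$ it is therefore defined for every real $\chi$ (use a constant $r$ if $\chi\le0$), and we put
\begin{equation}\label{N}
N(c,\chi)=\frac2\pi\Phi+\frac12 .
\end{equation}
By \eqref{root}, $N$ is nondecreasing in $\chi$.

\begin{lem}\label{lem_lim}
Suppose that $c\to\infty$, while $a(c,\chi)=a$ is fixed and $r_0,r_1$ are bounded. Then $D\to-\frac\pi4-\delta(a)$.
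\end{lem}
\begin{proof}
Since $\alpha(k)=a/c$, we have $(\chi-c^2)/(4c)\to a$, so a single $M$ serves for all large $c$. In the variable $z$, equation \eqref{ext} reads
\[
\Big(z\big(1+\tfrac z{2c}\big)\psi_z\Big)_z+\Big(z\big(1+\tfrac z{2c}\big)-\frac{\chi-c^2-r}{2c}\Big)\psi=0 .
\]
Hence $\psi\to\varphi_a$ in $C^1$ on bounded intervals of $z\ge0$, and $z_j$ tends to the $j$th positive root $\zeta_j$ of $\varphi_a$. Also, $s$ tends to
\[
s_a(z)=\int_{\max\{0,2a\}}^z\sqrt{1-2a/t}\,dt=z-a\log2z-a+a\log|a|+o(1)\qquad(z\to\infty).
\]
By the uniform bound \eqref{tail}, $D$ tends to $D_a=\lim_j(s_a(\zeta_j)-j\pi)$.

The Pr\"ufer argument of Lemma~\ref{lem_D} also applies to \eqref{coul}, with $f=1-2a/z$ and $e=1/(4z^2)$. Thus $D_a$ is continuous in $a$. By \eqref{coulas}, $D_a+\frac\pi4+\delta(a)$ is a multiple of $\pi$. It vanishes at $a=0$, because the $j$th root of $J_0$ is $j\pi-\frac\pi4+o(1)$. Hence it vanishes for all $a$.
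\end{proof}

\subsection{A Monotone Deformation}

Starting from any point $(c_*,\chi_*)$, we let $c$ increase from $c_*$ to $\infty$, and determine $k=k(c)$ by keeping $a=c\,\alpha(k)$ constant. Then $k$ tends monotonically to $1$, and the sign of $k-1$ does not change. We allow $r_0,r_1$ to be smooth bounded functions of $k$. From now on, a dot denotes $-c\,d/dc$ along this curve. By \eqref{alpha},
\begin{equation}\label{kdot}
k\dot k=k\alpha/\alpha'=k^2-\av{u^2}.
\end{equation}
We define
\[
Y(x)=(x^2-1)(x^2-k^2),\qquad w(x)=\av{\frac1{x+u}} .
\]

\begin{lem}\label{lem_w}
For $x>0$,
\begin{equation}\label{weq}
2Yw'+Y'w=2\big(x^2-\av{u^2}\big).
\end{equation}
Consequently, $\dot k=(k^2-1)w(k)$, and $\dot s=-Sws'$ for $x>\max\{1,k\}$.
\end{lem}
\begin{proof}
Put $H(x,u)=Y'(x)/(x+u)-2Y(x)/(x+u)^2$. The left-hand side of \eqref{weq} is $\av{H(x,u)}$. Checking the monomials $x^4,x^2,1$ of $Y$ one by one, we find that $H(x,u)-H(u,x)=2(x^2-u^2)$. So it suffices to show that $\av{H(u,x)}=0$.

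If $k=1$, then $u=1$ and $H(1,x)=0$. Otherwise, $d\theta/u=\pm du/\sqrt{-Y(u)}$, and
\[
\frac{H(u,x)}{\sqrt{-Y(u)}}=-2\,\frac{\partial}{\partial u}\frac{\sqrt{-Y(u)}}{x+u}
\]
has zero integral between $1$ and $k$. This proves \eqref{weq}.

Setting $x=k$ in \eqref{weq} and using \eqref{kdot}, we get the formula for $\dot k$. Finally, by \eqref{kdot} and \eqref{weq},
\[
\dot s=-c\int_{\max\{1,k\}}^x\frac{t^2-\av{u^2}}{\sqrt{Y(t)}}\,dt=-c\,w\sqrt Y=-Sws'.\qedhere
\]
\end{proof}

The next lemma is the key step. Its point is that the function $G$ contains no term of order $c^2$.

\begin{lem}\label{lem_G}
Define
\begin{equation}\label{G}
G(x)=\dot r+\av{\frac{Sr'}{x+u}+\frac{2r(ux+1)-2}{(x+u)^2}-\frac{3(u^2-1)S}{(x+u)^4}} .
\end{equation}
Then, whenever $z_j\ge M$,
\begin{equation}\label{der}
c\,\frac{d}{dc}\,s(x_j)=\frac1{(\sqrt f\varrho^2)(z_j)}\int_1^{x_j}G\psi^2\,dx .
\end{equation}
If $G(x)>0$ for all $x>1$ and $c\ge c_*$, then $D$ is strictly increasing in $c$, and $D<-\frac\pi4-\delta(a)$. If instead $G<0$, then $D$ is strictly decreasing, and $D>-\frac\pi4-\delta(a)$.
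\end{lem}
\begin{proof}
Put $\partial=S\,d/dx$ and $F=Sq=c^2Y+Sr$, so that $\partial^2\psi=-F\psi$. The function
\[
A=w\big((\partial\psi)^2+F\psi^2\big)-(\partial w)\,\psi\,\partial\psi+\tfrac12(\partial^2w)\psi^2
\]
satisfies $A(1)=0$, $A(x_j)=(wS^2\psi'^2)(x_j)$, and
\[
A'=\big(2Fw'+F'w+\tfrac12(S(Sw')')'\big)\psi^2 .
\]
By \eqref{kdot}, $\dot q=-2c^2(x^2-\av{u^2})+\dot r$. By \eqref{weq}, the terms with $c^2$ cancel in the sum
\[
A'+\dot q\psi^2=\big(\dot r+Swr'+2r(Sw'+xw)+\tfrac12(S(Sw')')'\big)\psi^2 .
\]
For $v=1/(x+u)$, direct differentiation gives
\[
Sv'+xv=(ux+1)v^2,\qquad\tfrac12(S(Sv')')'=-2v^2-3(u^2-1)Sv^4 .
\]
Hence $A'+\dot q\psi^2=G\psi^2$. We integrate over $(1,x_j)$ and use \eqref{root} to obtain
\[
\big(Sw-\dot x_j\big)S\psi'^2\Big|_{x=x_j}=\int_1^{x_j}G\psi^2\,dx .
\]
By Lemma~\ref{lem_w}, $c\frac d{dc}s(x_j)=s'(x_j)\big((Sw)(x_j)-\dot x_j\big)$. At $x_j$ we have $s'=c\sqrt f$ and $S\psi'^2=cf\varrho^2$. This proves \eqref{der}.

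Suppose that $G>0$. On a compact interval of values of $c$, the right-hand side of \eqref{der} is bounded below by a positive constant for all large $j$, by \eqref{tail}. Integrating in $c$ and letting $j\to\infty$, we see that $D$ is strictly increasing. Its limit is given by Lemma~\ref{lem_lim}. The case $G<0$ is the same.
\end{proof}

\begin{lem}\label{lem_sign}
Suppose that $x>1$. Then:
\begin{enumerate}
\item[(i)] if $k\ge1$ and $r=0$, then $G<0$;
\item[(ii)] if $k\ge1$ and $r=\frac12$, then $G>0$;
\item[(iii)] if $k<1$ and $r=\frac12+\frac{1-k}6$, then $G>0$;
\item[(iv)] if $k<1$ and $r=\frac14+\frac k{2(x+1)}$, then $G<0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\dot k=\av{(k^2-1)/(k+u)}$, we can write $G=\av{G_u}$, where
\[
G_u=\frac{k^2-1}{k+u}\,\frac{\partial r}{\partial k}+\frac{Sr'}{x+u}+\frac{2r(ux+1)-2}{(x+u)^2}-\frac{3(u^2-1)S}{(x+u)^4}.
\]
We verify the sign of $G_u$ for each $u$ between $1$ and $k$.

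(i) This is clear, since $u\ge1$.

(ii) We have $(u^2-1)S=(ux-1)^2-(x-u)^2$ and $(x+u)^2\ge4ux>3(ux-1)>0$. Hence
\[
(x+u)^4G_u=(ux-1)(x+u)^2-3(u^2-1)S>0 .
\]

(iii) Here $k\le u\le1$, so $\frac{1+k}{k+u}\ge\frac{1+u}{2u}$ and $ux-1\ge-(1-k)$. The last term of $G_u$ is nonnegative. Dropping it, we get
\[
\frac{(x+u)^2G_u}{1-k}\ge\frac{(1+u)^3}{12u}+\frac{1+u}3-1=\frac{1-5u+7u^2+u^3}{12u}>0 .
\]

(iv) Collecting terms, we find that $2(x+1)(x+u)^2G_u=(1-u)A_1-(1-k)A_2$, where
\begin{align*}
A_1&=(x+1)^2\Big(\frac{6(1+u)(x-1)}{(x+u)^2}-1\Big),\\
A_2&=\frac{1+k}{k+u}(x+u)^2-(x-1)(x+u)+2(ux+1).
\end{align*}
Since $0\le1-u\le1-k$, it suffices to show that $A_2>\max\{A_1,0\}$. Put $b=1+u\in(1,2]$ and $x-1=b\xi$. The inequality $\frac{1+k}{k+u}\ge\frac2b$ gives
\[
A_2\ge b\big(4+2\xi+2\xi^2+b\xi(1-\xi)\big)\ge b(4+3\xi),
\]
where the last step uses $b\ge1$ if $\xi\le1$, and $b\le2$ if $\xi\ge1$. Also, $(x+1)^2=(b\xi+2)^2\le2b(\xi+2)(\xi+1)$. So, if $A_1>0$, then
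\[
A_1\le2b(\xi+2)\,\frac{4\xi-1-\xi^2}{1+\xi}.
\]
It remains to note that
\[
(4+3\xi)(1+\xi)-2(\xi+2)(4\xi-1-\xi^2)=2\xi(\xi-1)^2+(3\xi^2-9\xi+8)>0 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm_phase}
Suppose that $c,\chi>0$. Then
\begin{equation}\label{phase}
\begin{aligned}
N(c,\chi-\tfrac12)&<\Theta(c,\chi)<N(c,\chi)&&\text{if }\chi\ge c^2,\\
N(c,\chi-\tfrac23)&<\Theta(c,\chi)<N(c,\chi-\tfrac14)&&\text{if }\chi<c^2 .
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
By Lemma~\ref{lem_D}, the inequality $D<-\frac\pi4-\delta(a)$ is equivalent to $\frac2\pi\Phi+\frac12<\Theta(c,\chi)$, and likewise with $>$. So the first line follows from Lemma~\ref{lem_G} and parts (i), (ii) of Lemma~\ref{lem_sign}. For the second line we use parts (iii) and (iv). In these parts $r\le\frac23$ and $r\ge\frac14$, respectively, and $\Phi$ does not increase when $r$ increases.
\end{proof}

\subsection{Inequalities for $\chi_n$}

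We first identify the phase shift at an eigenvalue.

\begin{lem}\label{lem_N}
Suppose that $n\ge0$ and $c>0$. Then $N(c,\chi_n)=n+\frac12$.
\end{lem}
\begin{proof}
Integration by parts in \eqref{int} gives
\[
\lambda_n\psi_n(x)=\frac{2i^n\psi_n(1)}{cx}\sin\Big(cx-\frac{n\pi}2\Big)+O(x^{-2}).
\]
Hence $N(c,\chi_n)-n-\frac12$ is an even integer. It is continuous in $c$, and therefore constant. By Theorem~\ref{thm_phase} and the monotonicity of $N$,
\begin{equation}\label{two}
\Theta(c,\chi_n)<N(c,\chi_n)<\Theta(c,\chi_n+\tfrac23).
\end{equation}
Letting $c\to0$ and using \eqref{crude}, we get $n-\kappa\le N(c,\chi_n)\le n+1+\kappa$. Since $\kappa<1/4$, the integer is zero.
\end{proof}

\begin{thm}\label{thm_enc}
Suppose that $n\ge0$ and $c>0$. Then the equation $\Theta(c,\tilde\chi)=n+\frac12$ has a positive solution, and every positive solution satisfies \eqref{enc}. If $c=\frac\pi2(n+\frac12)$, then $\tilde\chi=c^2$ is a solution, and $c^2-\chi_n\to\frac12$ as $n\to\infty$.
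\end{thm}
\begin{proof}
The function $\Theta(c,\cdot)$ is continuous, is less than $1/2$ near $0$, and tends to $\infty$. So a solution exists. The inequalities \eqref{enc} follow from Theorem~\ref{thm_phase}, Lemma~\ref{lem_N} and the monotonicity of $N$. Also, $\Theta(c,c^2)=2c/\pi$.

To prove the last assertion, we take $k=1$ and a constant $r\in(0,\frac12)$. Then
\[
G=\frac{2r(x+1)-2}{(x+1)^2}
\]
is bounded, and $G\le-\beta$ on $[1,1+\beta]$ for some $\beta>0$. As $c\to\infty$, $\psi$ tends to $J_0(z)$ locally uniformly in $z$, and $\int_0^\infty J_0^2=\infty$. Hence $c\int_1^{1+\beta}\psi^2dx\to\infty$. On the other hand,
\[
c\int_{1+\beta}^\infty\psi^2dx\le\int_{1+\beta}^\infty\frac{\varrho^2}{S}\,dx
\]
stays bounded, by \eqref{tail}. Therefore $\int_1^{x_j}G\psi^2\le-1/c$ when $c$ is large and $x_j\ge1+\beta$.

As in the proof of Lemma~\ref{lem_G}, it follows that $D>-\pi/4$ for large $c$. That is, $N(c,c^2-r)>2c/\pi$. For $c=\frac\pi2(n+\frac12)$ and large $n$, this gives $\chi_n<c^2-r$. Since $r<\frac12$ is arbitrary and $\chi_n>c^2-\frac12$, the proof is complete.
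\end{proof}

\begin{thm}\label{thm_all}
Suppose that $c>0$. Then
\begin{align}
W_n(c)&<n+\frac12+\frac2\pi\,\delta\big(a(c,\chi_n)\big)\le n+\frac12+\kappa&&(n\ge0),\label{up}\\
W_n(c)&>n+\frac12-\kappa-\varepsilon_n&&(n\ge1).\label{down}
\end{align}
Moreover, for each real $a$ and each $n\ge1$ there is $c^{(n)}>0$ with $a(c^{(n)},\chi_n(c^{(n)}))=a$, and
\begin{equation}\label{sharp}
\lim_{n\to\infty}\big(W_n(c^{(n)})-n\big)=\frac12+\frac2\pi\,\delta(a).
\end{equation}
\end{thm}
\begin{proof}
The bound \eqref{up} follows from \eqref{two} and Lemma~\ref{lem_N}. The bound \eqref{down} follows from these together with Lemma~\ref{lem_eps} and \eqref{crude}.

Fix $n\ge1$ and put $k=\sqrt{\chi_n}/c$. As $c\to0$, we have $k\to\infty$, so $a(c,\chi_n)=\sqrt{\chi_n}\,\alpha(k)/k\to\infty$. As $c\to\infty$, the bound \eqref{up} forces $k\to0$, so $a(c,\chi_n)\to-\infty$. Hence $c^{(n)}$ exists.

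If $c^{(n)}$ were bounded along a subsequence, then $k$ and $a$ would tend to $\infty$ along it. Thus $c^{(n)}\to\infty$. For $r=0$ and $\chi=\chi_n$, Lemmas~\ref{lem_D} and \ref{lem_N} give $D=\frac\pi2(n-W_n)$. So \eqref{sharp} follows from Lemma~\ref{lem_lim}.
\end{proof}

We now choose for $a$ a point of maximum or minimum of $\delta$. Then \eqref{up}--\eqref{sharp} give the two limits in Proposition~\ref{p3}. The maximum is attained at a positive $a$, which corresponds to $\chi_n>c^2$. Hence $\kappa$ is also optimal in \eqref{main}.

\begin{thm}\label{thm_thr}
Suppose that $n\ge1$. Then $\chi_n(c)-c^2$ changes sign at a unique point $c_n>0$. The numbers $\gamma_n=2c_n/\pi-n$ increase strictly to $\frac12$, and $\gamma_n>\frac12-\varepsilon_n$.
\end{thm}
\begin{proof}
The function $\chi_n(c)-c^2$ is continuous and strictly decreasing. It is positive for small $c$ by \eqref{crude}, and negative at $c=\frac\pi2(n+\frac12)$ by Theorem~\ref{thm_enc}. So $c_n$ exists and is unique. The sequence $c_n$ increases because $\chi_{n+1}>\chi_n$, and $c_n^2>n(n+1)$.

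For $k=1$ and $r=0$, Lemmas~\ref{lem_G} and \ref{lem_sign} show that $D$ decreases strictly to $-\pi/4$ as $c\to\infty$. By Lemma~\ref{lem_N}, its value at $c_n$ is $-\frac\pi2\gamma_n$. Hence $\gamma_n$ increases strictly to $\frac12$. Finally, by \eqref{phase} and Lemmas~\ref{lem_eps} and \ref{lem_delta},
\[
n+\tfrac12=N(c_n,c_n^2)<\Theta(c_n,c_n^2+\tfrac12)<W(c_n,c_n^2+\tfrac12)<\frac{2c_n}\pi+\varepsilon_n .\qedhere
\]
\end{proof}

\subsection{The Optimal Lower Bound}\label{sec_lower}

In this subsection we work on $(-1,1)$, and compare $\psi_n'$ with the same function at the band limit $c_n$. We assume that $m=c^2/\chi_n\in(0,1]$, and put
\[
P=1-x^2,\qquad Q=1-mx^2,\qquad h=\sqrt{Q/P},\qquad g=(PQ)^{1/4},
\]
\[
\sigma(x)=\int_0^xh(y)\,dy,\qquad E=\sigma(1).
\]
Thus $E\le\pi/2$ and $\sqrt{\chi_n}\,E=\frac\pi2W_n$.

Equation \eqref{ode} says that $(g^2\psi_\sigma)_\sigma+\chi_ng^2\psi=0$ for $\psi=\psi_n$. Therefore $\varphi=g\psi_\sigma=P\psi_n'/g$ satisfies
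\begin{equation}\label{dar}
\varphi_{\sigma\sigma}+(\chi_n-V)\varphi=0,\qquad V=g\,(1/g)_{\sigma\sigma}.
\end{equation}
To compute $V$, put $\omega=mP/Q$ and $\beta=-g'/g=x(1+\omega)/(2P)$. Then $h^2V=\beta^2+\beta'-\beta h'/h$, where
\[
\frac{h'}h=\frac{x(1-\omega)}P,\qquad\beta'=\frac{1+\omega}{2P}+\frac{x^2(1+\omega^2)}{P^2}.
\]
This gives
\begin{equation}\label{V}
V=\frac B{PQ},\qquad B=\frac{1+\omega}2+\frac{x^2}4(1+7\omega^2).
\end{equation}
If $m=1$, then $\sigma=x$, $E=1$ and $V=(1+2x^2)/(1-x^2)^2$.

\begin{lem}\label{lem_V}
Suppose that $0<m<1$ and $|x|<1$. Then
\begin{equation}\label{Vineq}
V>\frac{E^2+2\sigma^2}{(E^2-\sigma^2)^2}.
\end{equation}
\end{lem}
\begin{proof}
By symmetry, we may assume that $x\ge0$. Put $\eta=1-\omega=(1-m)/Q$. Then $0<\omega,\eta<1$ and $h^{-2}=1-\eta x^2$.

\emph{Step 1: a lower bound on $E-\sigma$.} For $y=1-(1-x)\xi$ with $0<\xi<1$, we have $1-y^2\le2(1-x)\xi$. So, with $\mu=(1+x)/2$,
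\[
\frac{h(y)^2}{h(x)^2}=\omega+\frac{\eta P}{1-y^2}\ge\omega+\frac{\eta\mu}{\xi}=\mu\Big(\omega+\frac\eta\xi\Big)+(1-\mu)\omega .
\]
By Minkowski's inequality,
\[
\Big(\frac{E-\sigma}{(1-x)h}\Big)^2\ge\mu J^2+(1-\mu)\omega,\qquad
J=\int_0^1\sqrt{\omega+\eta/\xi}\,d\xi=1+\eta L,
\]
where $L=\operatorname{artanh}(\sqrt\omega)/\sqrt\omega$. Now $L\ge1+\frac\omega3+\frac{\omega^2}5+\frac{\omega^3}7$ and $L^2\ge1+\frac23\omega+\frac{23}{45}\omega^2$. Hence
\[
2L+\eta L^2\ge3+\frac\omega3+\frac{11}{45}\omega^2+\Big(\frac27-\frac{23}{45}\Big)\omega^3\ge3+\frac\omega3 ,
\]
and so $J^2\ge\omega+\eta(4+\omega/3)$. We conclude that
\begin{equation}\label{t}
E-\sigma\ge t:=(1-x)\,h\sqrt{1+\eta R},\qquad R=1+2x+\frac{(1+x)\omega}6 .
\end{equation}
For fixed $\sigma$, the right-hand side of \eqref{Vineq} decreases in $E$. It therefore suffices to prove \eqref{Vineq} with $E$ replaced by $\sigma+t$, that is, to prove
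\begin{equation}\label{goal}
t^2V>\Lambda(X),\qquad\text{where}\quad X=\frac\sigma{\sigma+t},\quad\Lambda(X)=\frac{1+2X^2}{(1+X)^2}.
\end{equation}

\emph{Step 2: comparison of $t^2V$ with $\Lambda(x)$.} By \eqref{V}, we have $(1+x)^2t^2V=(1+\eta R)B$ and $B=1+2x^2-\eta\big(\frac12+\frac74x^2(1+\omega)\big)$. We expand the product $RB$ and drop its nonnegative terms in $\omega^2$ and $\omega^3$. This gives
\begin{align}
(1+x)^2\big(t^2V-\Lambda(x)\big)&=\eta\Big(RB-\frac12-\frac74x^2(1+\omega)\Big)\notag\\
&\ge\eta(1-x)\Big(\frac{x(2-x)}2+\omega\,\frac{14+40x-x^2}{24}\Big)\notag\\
&\ge\frac{\eta(1-x)}2\big(x(2-x)+\omega\big).\label{s2}
\end{align}

\emph{Step 3: comparison of $\Lambda(X)$ with $\Lambda(x)$.} Since $h\ge1$ is increasing, $x\le\sigma\le xh$. Together with \eqref{t}, this gives $x/2\le\sigma/E\le X\le x$. Put $T=t/(1-x)$. Using $x\le\sigma$ again, we get
\[
x-X=\frac{xt-(1-x)\sigma}{\sigma+t}\le X(1-x)(T-1).
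\]
Also,
\[
T-1\le\frac{T^2-1}2=\frac{\eta(R+x^2)}{2(1-\eta x^2)}\le\frac{\eta(1+x)^2(1+\omega/6)}{2(1-x^2)}.
\]
Next, $X\ge x/2$ implies $2-x-X-4xX\le(2-x)(1-x^2)$, and $X\le x$ implies $X/(1+X)^2\le x/(1+x)^2$. Combining these estimates, we obtain
\begin{align}
(1+x)^2\big(\Lambda(X)-\Lambda(x)\big)&=\frac{(x-X)(2-x-X-4xX)}{(1+X)^2}\notag\\
&\le\frac{\eta(1-x)}2\,x(2-x)\Big(1+\frac\omega6\Big).\label{s3}
\end{align}
The bound in \eqref{s3} is strictly smaller than the one in \eqref{s2}. This proves \eqref{goal}.
\end{proof}

\begin{thm}\label{thm_low}
Suppose that $n\ge1$ and $0<c<c_n$. Then $W_n(c)>2c_n/\pi=n+\gamma_n$. Moreover, $W_n(c)\to n+\gamma_n$ as $c\to c_n$.
\end{thm}
\begin{proof}
The second assertion follows from the continuity of $W_n$. Suppose that the first one fails, so that $\sqrt{\chi_n}\,E\le c_n$. In the variable $y=\sigma/E\in(-1,1)$, equation \eqref{dar} becomes
\[
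\varphi_{yy}+(\chi_nE^2-E^2V)\varphi=0 .
\]
Let $\psi_*$ be the $n$th PSWF of band limit $c_n$. By \eqref{dar} with $m=1$, the function $\varphi_*(y)=\sqrt{1-y^2}\,\psi_*'(y)$ satisfies
\[
\varphi_*''+\Big(c_n^2-\frac{1+2y^2}{(1-y^2)^2}\Big)\varphi_*=0 .
\]
By Lemma~\ref{lem_V}, the coefficient in the second equation is strictly larger than that in the first.

Near $y=\pm1$, both $\varphi$ and $\varphi_*$ are $O((1-|y|)^{3/2})$, and their derivatives are $O((1-|y|)^{1/2})$. For $\varphi$, this holds because $1-|y|$ is comparable to $\sqrt P$. For $\varphi_*$, it holds because $\psi_*'(\pm1)=0$, by \eqref{ode}. Thus the Wronskian of $\varphi$ and $\varphi_*$ vanishes at $\pm1$, and Sturm's comparison argument applies to every nodal interval of $\varphi$, including the two outer ones.

By Rolle's theorem, $\varphi$ has at least $n-1$ roots in $(-1,1)$, and hence at least $n$ nodal intervals. So $\psi_*'$ has at least $n$ roots in $(-1,1)$, and $(1-y^2)\psi_*'$ has at least $n+2$ roots in $[-1,1]$. Its derivative, which equals $-c_n^2(1-y^2)\psi_*$, then has at least $n+1$ roots in $(-1,1)$. This is impossible, because $\psi_*$ has exactly $n$ roots there.
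\end{proof}

\section{Numerical Results}\label{sec_num}

The values in this section are approximate, and no proof in Section~\ref{sec_app} depends on them.

The maximum of $\delta$ is about $0.15048$ and is attained near $a=0.178$. This gives $\kappa\approx0.0958$. Solving $\chi_n(c)=c^2$ with the three-term recurrence for the Legendre coefficients of $\psi_n$, we find
\[
c_1\approx2.150,\quad\gamma_1\approx0.369,\qquad c_2\approx3.790,\quad\gamma_2\approx0.4128 .
\]

The table below illustrates \eqref{up}. Its first four columns are obtained from Tables 1--3 of \cite{Osipov}.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$c$&$n$&$\chi_n/c^2$&$W_n-n$&$\frac12+\frac2\pi\delta(a(c,\chi_n))$\\\hline
10&6&1.0104&0.5036&0.5444\\
10&45&21.202&0.4973&0.5010\\
100&64&1.0066&0.5899&0.5956\\
1000&637&1.0005&0.5928&0.5935
\end{tabular}
\end{center}

In the last row, $W_n-n$ is already within about $0.003$ of the supremum $\frac12+\kappa$.

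\end{document}
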